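# Nonsingular Gravity Duals of the Boost-Invariant Plasma: a Sharp Selection Rule at Early Proper Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gauge/Gravity description of an expanding plasma, regularity of the bulk is used to select the energy density $\epsilon(\tau)$. Among power laws $\tau^{-s}$, it has been argued to select $s=4/3$ at late and $s=0$ at early proper time. We solve the early-time problem for the full nonlinear Einstein equations, without a power-law or scaling ansatz. Under the usual positivity condition and natural bounds on derivatives, the geometry reconstructed from $\epsilon$ is free of naked singularities at early times if and only if $\int_0\tau^5\epsilon^2\,d\tau<\infty$. The allowed powers are therefore exactly $s<3$. For $s<1$, and for logarithmic growth, the curvature is moreover bounded up to the light front of the collision. At late times the same criterion forces the perfect fluid.

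## CONTENTS

**Lecture I: Selection *via* Nonsingularity**

1. The Origin of the Problem
2. The Selection Rule
3. Einstein Equations along Light Rays
4. Holographic Reconstruction and Naked Singularities

**Lecture II: From the Energy Density to Bulk Radiation**

5. The Linear Response
6. From Linear to Nonlinear
7. The Radiated Flux

**Lecture III: Early and Late Times**

8. Why $s<3$?
9. Curvature and Mass on the Light Front
10. Application: The Perfect Fluid
11. Outlook

## Lecture I: Selection *via* Nonsingularity

### 1. *The Origin of the Problem*

A boost-invariant, transversely homogeneous conformal plasma is described by a single function $\epsilon(\tau)$. Its pressures are

$$p_L=-\epsilon-\tau\epsilon',\qquad p_T=\epsilon+\tfrac12\tau\epsilon' .\tag{1}$$

To any such function, holographic renormalization attaches a formal solution of ${\rm Ric}=-4g$,

$$ds^2=z^{-2}\left[dz^2+(\eta_{\mu\nu}+z^4T_{\mu\nu}+\dots)\,dx^\mu dx^\nu\right],\tag{2}$$

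where $T_{\mu\nu}$ is measured in units of $N_c^2/2\pi^2$. Janik and Peschanski proposed that regularity of this geometry decides which functions occur. For $\epsilon\propto\tau^{-s}$, in a scaling limit at large $\tau$, they found a curvature singularity unless $s=4/3$ [2].

For $\tau\to0$, Kovchegov and Taliotis solved the linearized equations and met branch points at $z=\tau$. Requiring a single-valued metric beyond that line, they retained only $s=0$. They also remarked that nonsingularity alone seemed unable to constrain the early times [3]. These two selections underlie the account of the expanding plasma in Peschanski's lectures [1]. Later, Beuf, Heller, Janik and Peschanski showed that smooth bulk data at $\tau=0$ give a series in $\tau^2$ [4].

Both early-time arguments impose conditions on the region $z\ge\tau$. No signal sent from the boundary at $\tau>0$ reaches that region, and the reconstruction from $\epsilon(\tau)$, $\tau>0$, does not enter it. The original question therefore remained open at early times: which energy densities produce a singularity in the geometry that they determine? We answer it here. The exercises are cross-checks, and no proof depends on them.

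### 2. *The Selection Rule*

We call a smooth $\epsilon>0$ *admissible* if

$$-4\epsilon\le\tau\epsilon'\le0,\qquad |\tau^k\epsilon^{(k)}|\le c_k\,\epsilon\quad(k\ge2)\tag{3}$$

for some constants $c_k$. The first condition is the positivity condition of [1,2]. It says that $\epsilon$ is nonincreasing and that

$$w(\tau)\equiv\tau^4\epsilon(\tau)$$

is nondecreasing. The second condition excludes oscillations that are fast compared with $\tau$.

We write the bulk metric in null coordinates,

$$ds^2=-\Omega^2du\,dv+W^{2/3}\left(e^{4\phi/3}d\eta^2+e^{-2\phi/3}dx_\perp^2\right),\qquad t=\frac{u+v}2,\quad\rho=\frac{u-v}2 .\tag{4}$$

Here $\Omega,W,\phi$ depend on $(u,v)$, and $W$ is the volume element of the symmetry orbits. The boundary is $u=v=\tau$. Ingoing rays have fixed $v$ and outgoing rays have fixed $u$. The line $v=0$ is the *light front* of the collision.

A *dual* of $\epsilon$ is a solution (4) for which $\rho^2ds^2$ is smooth up to the boundary and has the expansion (2). The causal wedge of the boundary interval $[v,u]$ is the triangle

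$$\Delta(u,v)=\{(u',v'):\ v\le v'\le u'\le u\}.$$

A wedge is *regular* if a dual exists on it, with $W$ and $\Omega$ positive and finite for $\rho>0$. The dual is *nonsingular* on an interval of proper time if all wedges based in that interval are regular. A singularity behind an event horizon lies in no wedge and is allowed. Section 4 shows that regularity can fail only through a collapse $W\to0$ visible from the boundary.

**Theorem 1 (early times).** *Let $\epsilon$ be admissible on $(0,\tau_0]$. Its dual is nonsingular on some interval $(0,\tau_1]$ if and only if*

$$\int_0^{\tau_0}\tau^5\,\epsilon(\tau)^2\,d\tau<\infty .\tag{5}$$

*It suffices that $\tau_1^2\int_0^{\tau_1}\tau^5\epsilon^2d\tau\le\delta_*$, where $\delta_*>0$ depends only on the $c_k$.*

The next result describes the light front. It involves the Hawking mass $m=W^{4/3}\left(1-\frac19|\nabla\ln W|^2\right)$.

**Theorem 2 (the light front).** *Assume (5), and take $\tau_1$ small enough.*

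*(i) If $\int_0\epsilon\,d\tau<\infty$, the components of the Weyl tensor in the orthonormal frame along $t,\rho,\eta,x_\perp$ are $O\!\left(u^3\int_0^u\epsilon\,d\tau\right)$, uniformly in $0<v<u\le\tau_1$. In particular the Kretschmann scalar is bounded there.*

*(ii) For fixed $u\le\tau_1$ and $v\to0$, the mass $m$ stays bounded if $\int_0\tau^4\epsilon^2d\tau<\infty$, and tends to $-\infty$ otherwise.*

For $\epsilon\propto\tau^{-s}$ the whole positivity range is thus classified:

| Exponent | Dual at early times |
|---|---|
| $0\le s<1$ | nonsingular, curvature bounded up to the front |
| $1\le s<5/2$ | nonsingular, mass bounded at the front |
| $5/2\le s<3$ | nonsingular, $m\to-\infty$ at the front |
| $3\le s\le4$ | naked singularities at arbitrarily small $\tau$ |

The Color Glass Condensate behaviour $\epsilon\propto\ln^2(1/\tau)$ [5] has the properties of the first line. At the threshold, $\tau^{-3}|\ln\tau|^{-\alpha}$ is allowed exactly when $\alpha>1/2$.

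Finally, our notion of nonsingularity is the one that selects the perfect fluid. The conclusion below is that of [2], here obtained without assuming a power law.

**Theorem 3 (late times).** *If $\epsilon$ is admissible on $[\tau_0,\infty)$ and its dual is nonsingular there, then $\tau\epsilon'/\epsilon\to-4/3$.*

### 3. *Einstein Equations along Light Rays*

For the metric (4), the Einstein equations consist of three wave equations,

$$W_{uv}=-3\Omega^2W,\qquad (W\phi_u)_v+(W\phi_v)_u=0,\qquad(\ln\Omega^2)_{uv}=\Omega^2+\frac23\left(\frac{W_uW_v}{W^2}-\phi_u\phi_v\right),\tag{6}$$

and two Raychaudhuri constraints. With $\Gamma=\Omega^2W^{2/3}$, these are

$$\left(\frac{W_u}\Gamma\right)_u=-\frac23\,\frac{W\phi_u^2}\Gamma,\qquad\left(\frac{W_v}\Gamma\right)_v=-\frac23\,\frac{W\phi_v^2}\Gamma .\tag{7}$$

The vacuum, denoted by a subscript $0$, has $t=\tau$, $\rho=z$ and

$$\Omega_0=1/\rho,\qquad W_0=t/\rho^3,\qquad\phi_0=\ln t .\tag{8}$$

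**[Exercise 3.1: check that (8) solves (6) and (7).]**

Introduce

$$A=-W_u,\quad B=W_v,\quad P=\sqrt W\phi_u,\quad Q=\sqrt W\phi_v,\quad N=\Gamma/A .$$

Both $A$ and $B$ are positive near the boundary. By (7), $A/\Gamma$ grows with $u$ and $B/\Gamma$ grows as $v$ decreases, so both stay positive in every regular wedge. Along outgoing rays,

$$W_v=B,\qquad(\ln A)_v=3NW^{1/3},\qquad P_v=\frac{AQ}{2W},\qquad\left(\frac B\Gamma\right)_v=-\frac23\frac{Q^2}\Gamma ,\tag{9}$$

and along ingoing rays,

$$(\ln N)_u=-\frac23\frac{P^2}A,\qquad Q_u=-\frac{BP}{2W},\qquad B_u=-3NAW^{1/3}.\tag{10}$$

The Hawking mass is $m=-4M/9N$, where

$$M=B-\tfrac94NW^{4/3},\qquad M_u=-\tfrac94N_uW^{4/3}\ge0 .$$

Thus $B$ decreases along an ingoing ray, while $M<B$ increases. In a regular wedge,

$$M(u_1,v)\le B(u,v)\le B(u_1,v)\qquad(v<u_1\le u).\tag{11}$$

Now integrate $W_v=B$ and use $W>0$. If $\Delta(u,v_1)$ is regular, $v_1<v_2<u$ and $v<u_1(v)\le u$, then

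$$\int_{v_1}^{v_2}M\big(u_1(v),v\big)\,dv<W(u,v_2).\tag{12}$$

A sufficient amount of negative Hawking mass therefore rules out regularity. All our singularity statements will follow from (12).

### 4. *Holographic Reconstruction and Naked Singularities*

Let $X=\big(\ln(\Omega/\Omega_0),\ \ln(W/W_0),\ \phi-\phi_0\big)$.

**Lemma 1.** *For smooth $\epsilon$, all sufficiently small wedges are regular, and the dual on a regular wedge is unique. A regular wedge stays regular under a small change of the data in $C^k$, for some fixed $k$. The function $X$ and its first two derivatives depend smoothly on the data. Here the data are $\epsilon$, $p_L$ and the coefficient $1/t$, and the limit $1/t\to0$ is included.*

*Proof.* For a flat boundary and a conserved traceless $T_{\mu\nu}$, there is exactly one formal solution (2). Its coefficients are polynomials in $T_{\mu\nu}$ and its derivatives [6]. Passing order by order to null coordinates gives a formal series $X=O(\rho^4)$ solving (6) and (7). Its coefficients are polynomials in $1/t$, $\epsilon$, $p_L$ and their derivatives. Every dual has this Taylor series.

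Equations (6) have the form $X_{uv}=\rho^{-2}f(\rho/t,X,\rho\,\partial X)$, with $f$ smooth. Let $X_\ell$ be the series truncated at order $\rho^\ell$, and put $U=X-X_\ell$. Then

$$U_{uv}=\rho^{-2}\,O\big(|U|+\rho|\partial U|\big)+O(\rho^{\ell-1}),$$

and the first term obeys the corresponding Lipschitz bound, with a constant independent of $\ell$.

Integrate from the boundary along null lines. In the norm $\sup\rho^{-\ell}(|U|+\rho|\partial U|)$, each integration gains a factor $O(1/\ell)$. For large $\ell$ we obtain a contraction on a thin strip, depending smoothly on the data. The same argument, applied for larger $\ell$ and to $t$-derivatives, gives smoothness up to $\rho=0$.

By the Bianchi identity, $W\,{\rm Ric}_{uu}$ is independent of $v$, and $W\,{\rm Ric}_{vv}$ is independent of $u$. Both vanish to all orders at the boundary, so (7) holds.

Away from the boundary, (6) is an ordinary semilinear wave system with $\rho$ as evolution variable. Its solutions are unique, depend smoothly on the data, and continue as long as $X$ and $\partial X$ stay bounded. ∎

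If a wedge is not regular, choose in it a point of smallest $\rho$ whose own wedge is not regular. We call this a *first singular point*.

**Lemma 2.** *At a first singular point, $W\to0$.*

*Proof.* The function $W$ decreases towards the tip along both null directions. Suppose it is bounded below, and work in the part $\rho\ge\rho_1>0$ of the wedge.

There $W$, $B$ and $N$ are bounded above, since they decrease with $u$. By (9), $\ln A$ is bounded. The pair $(P,Q)$ then solves a linear transport system with bounded coefficients, so it is bounded by Gronwall's inequality. By (10), $\ln N$ is bounded, and hence so is $\ln\Omega$. Integrating the last equation of (6) bounds $\partial\ln\Omega$. The solution therefore extends to the tip, a contradiction. ∎

Since $\eta$ and $x_\perp$ are not periodic, such a collapse is not a regular axis of rotation. It is seen from the boundary at time $u$, and we call it a *naked singularity*.

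The equations are covariant under the dilatation $\epsilon(\tau)\to\lambda^4\epsilon(\lambda\tau)$, which sends $W\to\lambda^2W$ and $M\to\lambda^3M$. Take $\lambda=u$. By (3), the rescaled data on $[1/K,1]$ are $w(u)$ times a function that is bounded in every $C^k$. Lemma 1, applied around the vacuum, gives the following.

**Near-zone estimate.** *For each $K\ge3$ there are $\delta_K,C_K$ such that, if $w(u)\le\delta_K$, the wedge $\Delta(u,u/K)$ is regular. On it,*

$$u^j|\partial^jX|\le C_K\,w(u),\qquad u^j|\partial^j(X-X^{\rm lin})|\le C_K\,w(u)^2\qquad(j\le2),\tag{13}$$

*where $X^{\rm lin}$ is the part of $X$ linear in $\epsilon$.*

Estimate (13) is not uniform as $v/u\to0$. The threshold (5) is decided in that limit, to which we now turn.

## Lecture II: From the Energy Density to Bulk Radiation

### 5. *The Linear Response*

Three integrals measure the size of the data:

$$L(u,v)=u\int_v^u\tau^2\epsilon\,d\tau,\qquad F(u,v)=\int_v^u\tau^4\epsilon^2d\tau,\qquad h(u,v)=\int_v^u\tau\epsilon\,\Big(\frac\tau v\Big)^{1/4}d\tau .$$

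All three grow when the wedge is enlarged. Below, $C$ and $c$ are positive constants that may change from line to line.

Let $u\ge3v$. By (3), $\epsilon$ changes by at most a factor $9$ when $\tau$ changes by a factor $\sqrt3$. Hence $\tau^2\epsilon\le C\int_v^u\tau'\epsilon\,d\tau'\le Ch$ and $\tau^3\epsilon\le CL/u$ for $\tau\in[v,u]$. It follows that

$$w(u)\le CL,\qquad uF\le CLh,\qquad\int_v^uF(u,v')\,dv'\le\int_v^u\tau^5\epsilon^2d\tau\le\frac{CL^2}{u^2}.\tag{14}$$

Fubini's theorem and Hardy's inequality give

$$\int_v^uh(u,v')\,dv'\le\frac{4L}{3u},\qquad\int_v^uh(u,v')^2\,dv'\le16F .\tag{15}$$

The constant $16$ is the square of $\int_1^\infty x^{1/4-1/2}\,dx/x$. For $u\ge Kv$ we also have

$$\int_{Kv}^uL(u',v)\frac{du'}{u'}\le L,\qquad\int_{Kv}^uL(u',v)\frac{du'}{u'^3}\le\frac h{K^{1/4}},\qquad\frac{L(Kv,v)}{(Kv)^2}\le\frac h{K^{1/4}} .\tag{16}$$

The last two bounds use $\min(1,\tau/Kv)\le(\tau/Kv)^{1/4}$.

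To measure the radiation in the bulk we use the transverse scale factor $R=W^{1/3}e^{-\phi/3}$ and the scalar

$$E\equiv1-|\nabla\ln R|^2=1-\frac4{9\Omega^2}\left(\frac AW+\frac P{\sqrt W}\right)\left(\frac BW-\frac Q{\sqrt W}\right).\tag{17}$$

It vanishes in the vacuum, so its linear part is gauge invariant and may be computed in the gauge (2). There $R^2=z^{-2}(1+\Psi)$ and $E^{\rm lin}=z\Psi_z$. The linearized Einstein equation for this component is

$$\Psi_{zz}-\frac3z\Psi_z=\Psi_{\tau\tau}+\frac1\tau\Psi_\tau,\qquad\Psi=z^4p_T+\dots$$

The right-hand side is the Laplacian on a plane with radius $\tau$. Hence $\Psi/z^4$ obeys Darboux's equation for spherical means in six dimensions. Projecting the five-sphere on the plane gives

$$\Psi=\frac2\pi\int_{|\xi-\xi_0|<z}\big(z^2-|\xi-\xi_0|^2\big)\,p_T(|\xi|)\,d^2\xi,\qquad|\xi_0|=\tau .$$

By (1), $p_T=\frac12{\rm div}(\xi\,\epsilon)$. Differentiating in $z$ and applying the divergence theorem, with $(\tau,z)=(t,\rho)$, we find

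$$E^{\rm lin}=\frac{2\rho^3}\pi\int_0^{2\pi}\epsilon(|\xi|)\,(\rho+t\cos\theta)\,d\theta,\qquad|\xi|^2=t^2+\rho^2+2t\rho\cos\theta .$$

Taking $|\xi|$ as the integration variable yields

$$E^{\rm lin}(u,v)=\frac{4\rho^2}\pi\int_v^u\frac{(\tau^2-uv)\,\epsilon(\tau)\,\tau\,d\tau}{\sqrt{(u^2-\tau^2)(\tau^2-v^2)}} .\tag{18}$$

**[Exercise 5.1: show that (18) equals $4\epsilon\rho^4$ for constant $\epsilon$, and $-4w\rho^4/(uv)^2$ for constant $w$. Compare the second value with the exact solution (29).]**

Let $u\ge16v$. The integrand of (18) is negative for $\tau<\sqrt{uv}$, and the interval $[v,2v]$ alone contributes at most $-c\,u^2v^2\epsilon(v)$. The range $\tau>\sqrt{uv}$ contributes at most $Cu^2\int_v^u\tau^2\epsilon\,(u^2-\tau^2)^{-1/2}d\tau$. This is at most $CL$, as one sees by splitting the integral at $u/2$ and using (14). Therefore

$$-E^{\rm lin}(u,v)\ge c\,u^2v^2\epsilon(v)-CL(u,v).\tag{19}$$

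### 6. *From Linear to Nonlinear*

For $u\ge3v$, the vacuum values are comparable to powers of $u$, with absolute constants:

$$W_0,\,P_0,\,Q_0\asymp u^{-2},\qquad A_0,\,B_0\asymp u^{-3},\qquad N_0\asymp u^{-1/3}.$$

We measure the deviations from the vacuum by

$$a=\Big|\frac W{W_0}-1\Big|+\Big|\frac A{A_0}-1\Big|+\Big|\frac P{P_0}-1\Big|,\qquad n=\Big|\frac N{N_0}-1\Big|,$$

$$b=u^3|B-B_0|,\qquad q=|Q-Q_0| .$$

The quantities $a$ and $n$ will stay small, whereas $b$ and $u^2q$ may become large.

**Lemma 3.** *There are $K\ge16$ and $\delta,\delta_0>0$, depending only on the $c_k$, with the following property. If $w(u)\le\delta_0$, $u\ge Kv$ and $L(u,v)\le\delta$, then $\Delta(u,v)$ is regular, and at $(u,v)$*

$$a+n\le CL\le\tfrac12,\qquad q\le Ch,\qquad b\le C(L+u^3F),\qquad B\ge c\int_v^{u/K}q(u,v')^2dv'-\frac C{u^3}.\tag{20}$$

*Proof.* In this proof $C$ is independent of $K$. We work in the far zone $u\ge Kv$. On its edge $u=Kv$, (13) gives $a+n+b+u^2q\le C_Kw(u)$.

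Suppose $a,n\le\frac12$. Integrating (10) along the ingoing ray from $(Kv,v)$ gives

$$n\le C_KL+C\int_{Kv}^ua\,\frac{du'}{u'},\qquad q\le C_Kv^2\epsilon(v)+C\int_{Kv}^u(a+b)\frac{du'}{u'^3}.\tag{21}$$

Integrating the first three equations of (9) along the outgoing ray from $(u,u/K)$ gives

$$a\le C_KL+C\int_v^{u/K}(a+n+b+u^2q)\frac{dv'}u .\tag{22}$$

In the last equation of (9), write $Q^2=Q_0^2+2Q_0(Q-Q_0)+q^2$ and subtract the vacuum equation. This gives

$$B-B_0=\frac23\int_v^{u/K}\frac{\Gamma(u,v)}{\Gamma(u,v')}\,q^2\,dv'+u^{-3}\,O\!\left(C_KL+a+n+\int_v^{u/K}(a+n+u^2q)\frac{dv'}u\right).\tag{23}$$

The ratio of the $\Gamma$'s is bounded above and below by positive absolute constants.

We close these inequalities by a continuity argument in $\rho$. Assume that, in the part of the far zone reached so far,

$$q\le\Lambda h,\qquad a\le C_1\Lambda L,\tag{24}$$

with $\Lambda\ge C_K$ and $C_1\ge1$. Then (21) and (16) give $n\le CC_1\Lambda L$. Next, (23) and (15) give

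$$b\le C\Lambda^2u^3F+CC_1\Lambda L .$$

Insert these bounds in (22) and in the second inequality of (21). The $v'$-integration has length at most $u/K$. Using (14)–(16) and $L\le\delta$, we obtain

$$a\le C\left(1+\Lambda\delta+\frac{C_1}K\right)\Lambda L,\qquad q\le C\left(\frac{C_K}\Lambda+\Lambda\delta+\frac{C_1}{K^{1/4}}\right)\Lambda h .$$

Now choose the constants in the following order:

1. $C_1=6C$.
2. $K$ so large that $C_1\le K$ and $CC_1K^{-1/4}\le\frac16$.
3. $\Lambda\ge6CC_K$, large enough that (24) holds strictly on the edge $u=Kv$.
4. $\delta$ so small that $\Lambda\delta\le1$ and $C\Lambda\delta\le\frac16$, and that the bounds above give $a+n\le\frac14$.
5. $\delta_0=\min(\delta_K,\delta/2K)$.

Both bounds in (24) are then improved by a factor $2$. Since $W\ge W_0/2$, Lemma 2 excludes a first singular point. The bounds therefore hold on the whole wedge. The last inequality in (20) follows from (23). ∎

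From now on $K$ and $\Lambda$ are fixed and absorbed into $C$.

### 7. *The Radiated Flux*

We now show that the flux $\int q^2dv'$ is comparable to $F$.

**Proposition.** *After decreasing $\delta$ and $\delta_0$, the hypotheses of Lemma 3 imply*

$$cF-\frac C{u^3}\ \le\ M\ \le\ B\ \le\ C\left(F+\frac1{u^3}\right).\tag{25}$$

*Proof.* The upper bound is contained in (20). For the lower bound, take $K'\ge K$. The constants $c,C$ below do not depend on $K'$.

First consider a point $(u',v')$ of the wedge with $u'=K'v'$. Expression (17) is affine in $B$ and $Q$ and vanishes in the vacuum, so $|E|\le C(a+n+b+u'^2q)$. At this point $u'^3F\le K'^3w(u')^2$. Combining (13), (19) and (20) gives

$$c\,u'^2v'^2\epsilon(v')\le Cu'^2q+CL(u',v')+C_{K'}w(u')^2 .$$

Divide by $u'^2$, and use $w(u')\le K'^4v'^4\epsilon(v')$ and (16). If $\delta_0$ is small enough, depending on $K'$, then

$$q(K'v',v')\ge c\,v'^2\epsilon(v')-CK'^{-1/4}h(u,v').$$

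Next transport $Q$ along the ingoing ray from $K'v'$ to $u$. By (10), (20), (14) and (16), $q$ changes by at most

$$C\int_{K'v'}^u(a+b)\frac{du'}{u'^3}\le C\big(K'^{-1/4}+\delta\big)\,h(u,v').$$

For $v\le v'\le u/K'$ we therefore have

$$q(u,v')\ge c\,v'^2\epsilon(v')-C\big(K'^{-1/4}+\delta\big)\,h(u,v').$$

Take the $L^2$ norm in $v'$. By (15), the last term has norm at most $4C(K'^{-1/4}+\delta)F^{1/2}$. The first has norm at least $cF^{1/2}-c\,K'^{3/2}w(u)\,u^{-3/2}$, because $\int_{u/K'}^u\tau^4\epsilon^2d\tau\le K'^3w(u)^2u^{-3}$.

Choose $K'$ large, then $\delta$ small, then $\delta_0\le\min(K'^{-3/2},\delta/2K)$ small enough. This gives

$$\int_v^{u/K}q^2dv'\ge cF-Cu^{-3}.$$

The same bound holds trivially when $v>u/K'$, since then $F\le u^{-3}$. Together with (20) and $NW^{4/3}\le Cu^{-3}$, it proves (25). ∎

The Proposition explains the threshold. Ingoing radiation adds $F$ to the expansion $B=W_v$ of the outgoing rays. Followed back to the light front, such a ray loses a volume of order $\int F\,dv=\int\tau^5\epsilon^2d\tau$, out of an available $4/u^2$.

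## Lecture III: Early and Late Times

### 8. *Why $s<3$?*

We now prove Theorem 1. Note that $L(Kv,v)\le Kw(Kv)<\delta$ whenever $w(Kv)\le\delta_0$.

**Condition (5) is sufficient.** Assume $\tau_1^2\int_0^{\tau_1}\tau^5\epsilon^2d\tau\le\delta_*$. Since $\epsilon$ is nonincreasing, $w(\tau_1)^2\le C\delta_*$. We claim that, for every regular wedge with $Kv\le u\le\tau_1$,

$$B(u,v)\le C\big(F(u,v)+u^{-3}\big).\tag{26}$$

If $L(u,v)\le\delta$, this is (25). Otherwise choose $u_1\in(Kv,u)$ with $L(u_1,v)=\delta$. The Cauchy–Schwarz inequality gives $\delta^2\le u_1^3F(u_1,v)$. By (11) and (25),

$$B(u,v)\le B(u_1,v)\le C(1+\delta^{-2})F(u_1,v),$$

which proves (26).

Fix $\kappa\le1/K$ with $C\kappa\le\frac12$, where $C$ is the constant in (26). We have $W_0\ge4/u^2$. For small $\delta_*$, the near-zone estimate shows that $\Delta(u,\kappa u)$ is regular and that $W(u,\kappa u)\ge2/u^2$. For $v<\kappa u$, integrating (26) gives

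$$W(u,v)\ge\frac2{u^2}-\frac{C\kappa}{u^2}-C\int_0^u\tau^5\epsilon^2d\tau\ge\frac1{u^2},$$

provided $C\delta_*\le\frac12$. By Lemma 2, there is no first singular point with $0<v<u\le\tau_1$.

**Condition (5) is necessary.** Suppose the integral diverges and the dual is nonsingular on $(0,\tau_1]$. The limit $w_*=\lim_{\tau\to0}w$ exists by monotonicity. We treat its two possible cases separately.

*Case $w_*=0$.* By (14), $L(u,v)\to\infty$ as $v\to0$, for each fixed $u$. Hence the equation $L(u_1,v)=\delta$ defines $u_1(v)>Kv$ for small $v$, and $u_1(v)\to0$.

Split the integral defining $L$ at $\kappa u_1$, where now $\kappa=2w(u_1)/\delta$. Applying Cauchy–Schwarz to the first part gives

$$\delta\le\big(\kappa u_1^3F(u_1,v)\big)^{1/2}+\frac{w(u_1)}\kappa .$$

Therefore

$$u_1^3F(u_1,v)\ge\frac{\delta^3}{8\,w(u_1)}\longrightarrow\infty .\tag{27}$$

The flux thus dominates the negative term in (25). For small $v$,

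$$M(u_1(v),v)\ge cF(u_1,v)\ge c\,v^5\epsilon(v)^2 .\tag{28}$$

The integral of (28) diverges at $v=0$. This contradicts (12) with $u=\tau_1$ and $v_1\to0$.

*Case $w_*>0$.* As $\lambda\to0$, the rescaled data $\lambda^4\epsilon(\lambda\tau)$ tend to $w_*\tau^{-4}$. By (3), the convergence holds in every $C^k$ on compact intervals. The dual of the limit is known exactly:

$$ds^2=\frac{dr^2}f+f\,d\eta^2+\frac{r^2}{\hat\tau^2}\left(-d\hat\tau^2+dx_\perp^2\right),\qquad f=r^2+1+\frac{4w_*}{r^2}.\tag{29}$$

This is a double analytic continuation of the AdS–Schwarzschild metric, with negative mass parameter. Its null coordinates are $u,v=\hat\tau e^{\pm\chi}$, with $\chi=\int_r^\infty dr/(r\sqrt f)$.

Let us check its stress tensor. Dilatation invariance gives $\epsilon\propto\tau^{-4}$, hence $p_T=-\epsilon$. Comparing $E=-4w_*/r^4$ with $E=4p_Tz^4+\dots$, where $z\simeq\tau/r$, gives $\epsilon=w_*\tau^{-4}$.

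Here $W=r^2\sqrt f/\hat\tau^2$, so $|\nabla\ln W|^2\simeq4w_*/r^4\to\infty$ as $r\to0$. Thus $M>0$ at the tip of some regular wedge $\Delta(K_1,1)$ of (29). By Lemma 1 and scaling, the actual dual satisfies

$$M(K_1v,v)\ge c\,v^{-3},\qquad W(K_1v,v)\le Cv^{-2}\tag{30}$$

for all small $v$. The first inequality again contradicts (12). Theorem 1 is proved. ∎

### 9. *Curvature and Mass on the Light Front*

**Proof of Theorem 2 (i).** In the near zone the claim follows from (13), since $w(u)\le u^3\int_0^u\epsilon\,d\tau$. In the far zone put

$$g(u,v)=u^2\int_v^u\tau\epsilon\,d\tau,\qquad L\le g\le u^3\int_0^u\epsilon\,d\tau .$$

For small $\tau_1$, Lemma 3 applies at every point of the far zone. Insert (20) in (21), and use $\sup_{[v,u]}\tau^2\epsilon\le Cg/u^2$. This gives

$$a+n+b+u^2q\le Cg .$$

The frame components of the curvature are $\Omega^{-2}$ times combinations of second derivatives and products of first derivatives. Equations (6) and (7) eliminate all the second derivatives except $\phi_{uu}$ and $\phi_{vv}$. It remains to control $\partial\ln\Omega$, $P_u$ and $Q_v$.

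The right-hand side of the last equation in (6) differs from its vacuum value by $O(g/u^2)$. Integrating from the near zone, in $v$ or in $u$, gives $\partial\ln(\Omega/\Omega_0)=O(g/u)$.

Now differentiate the equations for $P_v$ and $Q_u$, and substitute

$$A_u=A(\ln\Gamma)_u+\tfrac23P^2,\qquad B_v=B(\ln\Gamma)_v-\tfrac23Q^2 .$$

Only quantities already estimated appear, so $(P-P_0)_{uv}$ and $(Q-Q_0)_{uv}$ are $O(g/u^4)$. Integrating the first in $v$ gives $(P-P_0)_u=O(g/u^3)$. Integrating the second in $u$ gives

$$|(Q-Q_0)_v|\le Cv\epsilon(v)+C\int_{Kv}^u\frac{du'}{u'^2}\int_v^{u'}\tau\epsilon\,d\tau\le C\int_v^u\epsilon\,d\tau .$$

The curvature therefore differs from that of the vacuum by $O\!\left(u^3\int_0^u\epsilon\,d\tau\right)$. For an Einstein metric this difference is the Weyl tensor. ∎

**Proof of Theorem 2 (ii).** Suppose $F(u,0)<\infty$. Then $L\le u^{3/2}F^{1/2}\le\delta$ for all $v$, once $u$ is small. By (20) and (25), $m=-4M/9N$ is bounded as $v\to0$.

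Suppose instead $F(u,0)=\infty$. Let $u_1(v)$ be the largest $u'\le u$ with $L(u',v)\le\delta$. It is monotone in $v$, so it has a limit as $v\to0$. In either case $u_1^3F(u_1,v)\to\infty$: this is immediate if the limit is positive, and it is (27) if the limit is zero.

Thus $M(u_1,v)\ge cF(u_1,v)>0$ for small $v$. Along the ingoing ray $M$ increases and $N$ decreases, so

$$-m(u,v)\ge\frac{4M(u_1,v)}{9N(u_1,v)}\ge c\,u_1^{1/3}F(u_1,v)\ge c\,u^{-8/3}\,u_1^3F(u_1,v)\to\infty .\qquad∎$$

### 10. *Application: The Perfect Fluid*

We prove Theorem 3. Suppose first that $w$ stays bounded, so that it has a finite positive limit. The comparison with (29) then gives (30) for all large $v$. Inequality (12), with $u=K_1v_2$, becomes

$$c\,(v_1^{-2}-v_2^{-2})<Cv_2^{-2},$$

which fails for $v_2\gg v_1$. Hence $w\to\infty$.

Suppose now that $-\tau\epsilon'/\epsilon\to s\ne4/3$ along a sequence $\tau_j\to\infty$. Measure lengths in units of $\epsilon(\tau_j)^{-1/4}$, move the origin of time to $\tau_j$, and rescale $\eta$ so that $W\simeq\rho^{-3}$ at the boundary. The coefficient $1/t$ becomes $w(\tau_j)^{-1/4}\to0$ at the new origin. By (3), the data converge in every $C^k$, on compact intervals, to the constants $\epsilon=1$ and $p_L=s-1$.

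By uniqueness, the limiting dual is static, so $A=B$. The equation for $\phi$ gives

$$W\phi_\rho=2(p_L-p_T)=3s-4\ne0 .$$

Equations (10) become

$$(\ln N)_u=-\frac{(3s-4)^2}{6WB},\qquad(\ln B)_u=-3NW^{1/3}.$$

Away from the boundary, $W$ and $B$ are bounded above. Thus $N$ decays at least exponentially in $u$, and consequently $B$ stays above a positive constant. Since $W_u=-B$, the volume $W$ reaches zero at finite $\rho$, and $M>0$ just before it does.

Choose $\rho_2$ where $M>0$ in the static solution. By Lemma 1, for large $j$ the actual dual has $M\ge c$ and $W\le C$ along $\rho=\rho_2$, on a $v$-interval of any prescribed length. The constants do not depend on this length. This contradicts (12) with $u_1(v)=v+2\rho_2$. ∎

### 11. *Outlook*

A single criterion now governs both ends of the expansion. At late times it forces the perfect fluid. At early times it imposes exactly (5), and leaves the function $\epsilon$ otherwise free within the admissible class. One may further demand finite energy per unit rapidity, which restricts power laws to $s\le1$ [3]. Every power in that range has a nonsingular early-time dual, including free streaming.

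The value $s=0$ used for the isotropization estimate in [1,3] is therefore an assumption about the initial state. It follows neither from the absence of naked singularities nor from bounded curvature in the region determined by the plasma. We do not derive a replacement for that estimate.

Three limitations should be kept in mind. Theorems 1 and 2 concern a finite interval $(0,\tau_1]$, and we do not construct the continuation to all times. They say nothing about the region $v\le0$, where demanding smoothness leads to the narrower class of [4]. They also assume positivity, which holographic states can violate temporarily [4,7]. Removing that assumption, and allowing dependence on rapidity, are the natural next steps.

## Note on Lecture I

The selection principle and the positivity condition are due to Janik and Peschanski [2]. The closest work on early times is [3,4]. Numerical evolutions from smooth data, and their dependence on initial conditions, are studied in [8]. To our knowledge, Theorems 1 and 2 are new.

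The methods of this lecture are borrowed. The null form of the equations, the monotonicity of the mass and the continuation argument follow work on spherical collapse [9]. Lemma 1 uses the standard Fuchsian method [10]. Uniqueness of the reconstruction without symmetry, under a convexity condition on the boundary, is treated in [11].

## Note on Lecture II

The formula for $\Psi$ is a form of the smearing representation of bulk fields [12]. For power laws, the linear solution was found in hypergeometric form in [3]. That paper also argues against logarithmic energy densities, whereas we find that they have exact duals. Its argument omits the homogeneous solution $(z/\tau)^6$ of its Eq. (66).

## Note on Lecture III

The metric (29) belongs to the family of AdS bubbles [13]. The late-time exponent, and the singular static geometries used in section 10, are those of [2]. The systematic late-time expansion, which we do not use, is developed in [14].
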